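\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}

\title{On block resampling and minimax variance estimation for Gaussian-subordinated long-range dependent processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t=G(Z_t)$ be an unknown transformation, of Hermite rank $m$, of a stationary Gaussian series whose covariances decay like $k^{-\alpha}$, where $\alpha m<1$. Zhang, Lahiri and Nordman found the optimal block size and mean squared error (MSE) of block resampling estimators of the long-run variance of $X_t$, under a strong summability condition on $G$. We obtain these results assuming only $\E X_t^4<\infty$, which is also necessary. We then determine the best MSE open to any estimator. If the Gaussian covariances follow a power law up to a relative error $O(k^{-\tau})$, the minimax MSE has order $n^{-2\tau/(2\tau+1)}$ for every $m\ge2$, and order $n^{-\alpha}+n^{-2\tau/(2\tau+1)}$ for $m=1$. When $n^{-\alpha}$ dominates, we also find the exact local minimax constant. The rates are attained by polynomials in separated block means, and they improve on optimally tuned block resampling by a power of $n$ in all but one regime. The same tools give a consistent estimator of the Hermite rank.
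\end{abstract}

\section{Introduction}

The block bootstrap and subsampling estimate the variance of a sample mean by the empirical variance of averages over blocks of length $\ell$. For weakly dependent data, the risk of this estimator and the best choice of $\ell$ are classical \cite{K89,L99}. Zhang, Lahiri and Nordman \cite{ZLN} solved the corresponding problem for long-range dependent (LRD) series $X_t=G(Z_t)$, where $Z_t$ is Gaussian with covariances of order $k^{-\alpha}$ and $G$ has Hermite rank $m<1/\alpha$. Their optimal MSE is never better than $n^{-2\alpha}$, and its exponent also tends to zero as $\alpha m\uparrow1$.

Two questions remain. The first concerns hypotheses. The variance expansion in \cite{ZLN} requires $G$ to lie in Taqqu's class $\overline{\mathcal G}_4(1)$, and the sufficient condition offered for this holds only for entire functions. We show that the expansion needs only $\E X_t^4<\infty$, and that otherwise the variance is infinite. This brings in absolute values, indicators and the influence functions of trimmed means.

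The second question is whether the slow rates belong to the problem or to the estimator. We answer it for all $\alpha$ and $m$. When the covariances of $Z_t$ equal $C_0k^{-\alpha}\{1+O(k^{-\tau})\}$, the minimax MSE for the long-run variance has order
\[
n^{-\alpha}+n^{-2\tau/(2\tau+1)}\quad\text{if } m=1,\qquad\qquad n^{-2\tau/(2\tau+1)}\quad\text{if } m\ge2 .
\]
Thus higher ranks, although they lead to non-normal sample means, make this problem easier. For example, if $X_t=|Z_t|$ and $Z_t$ is fractional Gaussian noise with $\alpha=1/5$, the best block resampling MSE has order $n^{-4/15}$. Our estimator, which does not know $G$, achieves $n^{-4/5}$.

Section~\ref{s2} sets out the model and the resampling estimators. Section~\ref{s3} gives their variance and best block size under the minimal moment condition. Section~\ref{s4} contains the minimax theorem, the new estimator, its efficiency and the rank estimator. Section~\ref{s5} has concluding remarks, and the proofs are in the appendices.

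We close with related work. Block and kernel variance estimators for linear LRD processes are studied in \cite{ADG,KN}. Clausel, Roueff, Taqqu and Tudor \cite{CRTT1} analysed wavelet scalograms of $G(Z_t)$ for rapidly decaying Hermite coefficients, and found a competition between Gaussian and Rosenblatt terms of the kind seen in Theorem~\ref{tvar}. For $G$ a single Hermite polynomial, they noted in \cite{CRTT2} that special weights across scales remove the leading Rosenblatt term. Combining block lengths to cancel bias is an idea of \cite{PR}. The exponent $\tau/(2\tau+1)$ is familiar from the work of Giraitis, Robinson and Samarov \cite{GRS} on the memory parameter of a Gaussian series, and one of our lower bounds uses their idea of a perturbation near frequency zero. Bai and Taqqu \cite{BT} showed that Hermite ranks are unstable under shifts of the argument of $G$. Such shifts drive both our other lower bound and our estimator. A test of $m=1$ is given in \cite{BMG}. We know of no earlier minimax result for this variance with $G$ unknown.

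\section{Preliminaries: LRD processes and block estimators}\label{s2}

\subsection{Class of LRD processes}
Let $\{Z_t\}$ be stationary and Gaussian, with mean $0$, variance $1$ and
\begin{equation}\label{cov}
\gamma(k)\equiv\E Z_0Z_k\sim C_0k^{-\alpha}\quad(k\to\infty),\qquad C_0>0,\quad 0<\alpha<1 .
\end{equation}
We observe $X_t=G(Z_t)$, $1\le t\le n$, where $\E X_t^2<\infty$. Put $\mu=\E X_t$ and $J_k=\E G(Z_0)H_k(Z_0)$, with $H_k$ the monic Hermite polynomials. The Hermite rank, the second rank and the pair-rank (written $m_p$ in \cite{ZLN}) are
\[
m=\min\{k\ge1:J_k\ne0\},\quad m_2=\inf\{k>m:J_k\neq0\},\quad m_*=\inf\{k\ge m:J_kJ_{k+1}\ne0\}.
\]
We assume throughout that $D\equiv\alpha m<1$. For $0\le a<1$ let
$c_a=\int_0^1\!\int_0^1|x-y|^{-a}dx\,dy=2/\{(1-a)(2-a)\}$. Then
\[
v_n\equiv n^D\var(\bar X_n)\longrightarrow v\equiv c_D\,\theta/m!,\qquad \theta\equiv J_m^2C_0^m .
\]

\subsection{Block resampling variance estimators}
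Write $\bar X_{i,\ell}=\ell^{-1}\sum_{s=0}^{\ell-1}X_{i+s}$, and define $\bar Z_{i,\ell}$ likewise. Let $\Av$ denote the average over $i=1,2,\dots,n-\ell+1$ for overlapping (OL) blocks, or over $i=1,1+\ell,\dots,1+(\lfloor n/\ell\rfloor-1)\ell$ for non-overlapping (NOL) blocks. The resampling estimator is
\[
\widehat V_\ell=\ell^D\,\Av(\bar X_{i,\ell}-\widehat\mu)^2,\qquad\widehat\mu=\Av\,\bar X_{i,\ell}.
\]
As in the risk theorems of \cite{ZLN}, $D$ is treated as known. We write $\|\cdot\|_p$ for $L^p$ norms, with Gaussian measure in the case of functions. The symbols $O_2$ and $o_2$ denote orders in $L^2$, and $I(\cdot)$ is an indicator. Finally, $\psi_\kappa(x)$ equals $x^\kappa$, $x\log(1/x)$ or $x$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$.

\section{Properties of block resampling under minimal moments}\label{s3}

\subsection{Large-sample bias}
We quote Theorem~3.1 of \cite{ZLN}, which needs only second moments. Suppose that
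\begin{equation}\label{cov2}
\gamma(k)=C_0k^{-\alpha}\{1+k^{-\tau}L_0(k)\},\qquad\tau>1-D,\quad L_0\text{ slowly varying}.
\end{equation}
Put $\beta=\min\{1,\alpha m_2\}-D$ and $\iota=I(\alpha m_2=1)$. If $\ell^{-1}+\ell/n\to0$, then
\begin{equation}\label{bias}
\E\widehat V_\ell-v_n=\{B+o(1)\}\ell^{-\beta}(\log\ell)^\iota-\{v+o(1)\}(\ell/n)^D
\end{equation}
for a constant $B$ given there. It is positive when $\alpha m_2\le1$. We use (\ref{bias}) only in Corollary~\ref{copt} and in comparisons.

\subsection{Large-sample variance}
Let $s_n^2=\psi_{2\alpha}(\ell/n)$ and $\zeta=J_m^2C_0^{m-1}c_{\alpha(m-1)}/(m-1)!$. Let $g_\alpha(x)=(|x+1|^{2-\alpha}-2|x|^{2-\alpha}+|x-1|^{2-\alpha})/2$ and $\bar k(x)=\int_0^1|x-y|^{-\alpha}dy$. Define $A>0$ by
\[
A=\begin{cases}
2\zeta^2C_0^2\int_0^1\!\int_0^1\big[|x-y|^{-\alpha}-I(m=1)\{\bar k(x)+\bar k(y)-c_\alpha\}\big]^2dx\,dy,&\alpha<1/2,\\
4\theta^2,&\alpha=1/2,\\
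2v^2\int_{\mathbb R}g_\alpha^2\ \text{ (OL)},\qquad 2v^2\sum_{x\in\mathbb Z}g_\alpha^2(x)\ \text{ (NOL)},&\alpha>1/2 .
\end{cases}
\]
If $m_*=\infty$, put $\delta_\ell=\lambda=0$. Otherwise put
\[
\delta_\ell=\ell^{D-\min\{1,\alpha m_*\}}(\log\ell)^{I(\alpha m_*=1)},\qquad
\lambda=\begin{cases}2j_*c_{\alpha m_*},&\alpha m_*<1,\\ 4j_*,&\alpha m_*=1,\\ 2\sum_{k\in\mathbb Z}\eta(k),&\alpha m_*>1,\end{cases}
\]
where $j_*=J_{m_*}J_{m_*+1}C_0^{m_*}/m_*!$ and $\eta(k)=\E[(X_0-\mu)(X_k-\mu)Z_0]/\{1+\gamma(k)\}$.

\begin{theorem}\label{tvar}
Assume (\ref{cov}) and $\ell^{-1}+\ell/n\to0$, and use either type of block.

(i) If $\E X_0^4=\infty$, then $\var(\widehat V_\ell)=\infty$ whenever $n\ge2\ell$.

(ii) If $\E X_0^4<\infty$, then
\[
\var(\widehat V_\ell)=\{A+o(1)\}s_n^2+\{c_\alpha C_0\lambda^2+o(1)\}\delta_\ell^2n^{-\alpha}.
\]

(iii) If $\E X_0^4<\infty$ and $\alpha<1/2$, then
\[
\widehat V_\ell-\E\widehat V_\ell=\lambda\delta_\ell\bar Z_n+\zeta\ell^\alpha\Big\{\frac1n\sum_{t=1}^nH_2(Z_t)-I(m=1)(\bar Z_n^2-\E\bar Z_n^2)\Big\}+o_2(s_n+\delta_\ell n^{-\alpha/2}).
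\]
\end{theorem}

\subsection{Best block size}
\begin{cor}\label{copt}
Assume (\ref{cov2}), $\E X_0^4<\infty$ and $B\ne0$. Among block lengths with $\ell^{-1}+\ell/n\to0$, the MSE $\E(\widehat V_\ell-v_n)^2$ is minimized to first order by
\[
\ell_{opt}\sim\begin{cases}
\big\{z\,n^\alpha\big(\frac{\alpha}{\alpha+\beta}\log n\big)^\iota\big\}^{1/(\alpha+\beta)},&\alpha<1/2,\\[2pt]
\big\{B^2n(\frac12\log n)^{2\iota-1}/A\big\}^{1/2},&\alpha=1/2,\\[2pt]
(2\beta B^2n/A)^{1/(2\beta+1)},&\alpha>1/2 .
\end{cases}
\]
Here $z$ is the positive root of $\alpha(A+\tilde v^2)z^2+(\beta-\alpha)B\tilde vz=\beta B^2$, with $\tilde v=vI(m=1,\alpha<1/2)$. Up to logarithmic factors the minimum has order $n^{-\rho}$, where
\begin{equation}\label{rho}
\rho=2\bar\alpha\beta/(\bar\alpha+\beta),\qquad\bar\alpha=\min\{\alpha,1/2\}.
\end{equation}
\end{cor}

\noindent{\sc Remark 1:} The sufficient condition $\sum3^{k/2}|J_k|/\sqrt{k!}<\infty$ quoted in \cite{ZLN} forces $G$ to be entire. The proof there also uses $\sum|J_kJ_{k+1}|/k!<\infty$. By the classical asymptotics of Hermite polynomials, this fails for $G(z)=I(z>x)$ with $x\neq0$.

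\medskip\noindent{\sc Remark 2:} Some details differ from the arXiv version of \cite{ZLN}. At $\alpha=1/2$ the variance carries $\log(n/\ell)$ rather than $\log n$. When $\alpha m_2=1$ and $m\ge2$, the logarithm in $\ell_{opt}$ has power $1/(\alpha+\beta)$ rather than $1$. The sign of $B$ matters when $\tilde v\neq0$. The condition $B\ne0$ is also needed: $B=0$ when $X_t$ is itself fractional Gaussian noise.

\section{Best possible rates and their attainment}\label{s4}

\subsection{The minimax rate}
Fix $\alpha$, $m$ and any $\tau>0$. Let $\mathcal P_M$ be the set of models $(G,\gamma)$ in which $G$ has Hermite rank $m$ and
\[
\|G\|_4\le M,\qquad\theta\ge1/M,\qquad C_0\le M,\qquad|\gamma(k)-C_0k^{-\alpha}|\le Mk^{-\alpha-\tau}\quad(k\ge1).
\]
Fractional Gaussian noise and FARIMA$(0,d,0)$ satisfy the last condition with $\tau=2$.

\begin{theorem}\label{tmm}
Let $m\ge1$, $0<\alpha<1/m$ and $\tau>0$. For every sufficiently large $M$, as $n\to\infty$,
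\[
\inf_{T}\ \sup_{\mathcal P_M}\ \E(T-v)^2\ \asymp\ n^{-2\tau/(2\tau+1)}+I(m=1)\,n^{-\alpha},
\]
where the infimum is over all estimators $T=T(X_1,\dots,X_n)$.
\end{theorem}

\subsection{An estimator from separated blocks}
By Theorem~\ref{tvar}(iii), the error of $\widehat V_\ell$ is governed by the slowest components of $Z_t$. Over one block these act like a small random shift $x$ in the argument of $G$. The estimator below is built to be insensitive to such a shift. Let
\[
\Lambda(x)=\E G(Z_0+x)-\mu=\sum_{k\ge m}J_kx^k/k!,\qquad K=\lfloor1/\alpha\rfloor .
\]

\emph{Step 1: a polynomial in the derivatives of $\Lambda$.} If $m=1$, let $p=2$ and $Q=(\Lambda')^2$. If $m\ge2$, fix an even $p\ge(m+K)(m+K+1)$, put $y=\Lambda^{(m-1)}$, and define
\[
Q=\sum_{k=0}^K\frac{(-y)^k}{k!}Q_k,\qquad Q_k=(y')^{p-2k}P_k,\qquad P_0=1,\quad P_{k+1}=(p-2k)y''P_k+y'P_k' .
\]
Since $Q_k'=y'Q_{k+1}$ for $k<K$, the derivative telescopes to $Q'=(-y)^KQ_K'/K!$. Also $y(0)=J_{m-1}=0$. Therefore
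\begin{equation}\label{flat}
Q(0)=J_m^p,\qquad\text{and}\qquad Q^{(q)}(0)=0\ \text{ for }1\le q\le K\ \text{ if }m\ge2 .
\end{equation}
For $m=1$ this device is unavailable, because the unknown mean takes the place of $J_{m-1}$.

\emph{Step 2: graphs.} A multigraph on $\{1,\dots,p\}$ is an array $\nu=(\nu_{ij})_{i<j}$ of non-negative integers. It is simple if all $\nu_{ij}\le1$. Write $|\nu|=\sum\nu_{ij}$, $\nu!=\prod\nu_{ij}!$ and $d_j(\nu)$ for the degree of vertex $j$, and put
\[
\Lambda_\nu=\frac1{\nu!}\prod_{j=1}^p\Lambda^{(d_j(\nu))},\qquad f_\nu(\bx)=\prod_{i<j}|x_i-x_j|^{-\alpha\nu_{ij}} .
\]
Let $r=mp/2$. We show in Appendix~\ref{aup} that $Q=\sum_\nu\chi_\nu\Lambda_\nu$, where the constants $\chi_\nu$ depend only on $(m,K,p)$. They vanish unless $\nu$ is simple, has $r$ edges and has no isolated vertex.

\emph{Step 3: blocks.} A configuration $\bb=(b_1,b_1',\dots,b_p,b_p')$ consists of $2p$ non-negative integers whose pairwise distances are at least $2$. Let $R=r+\lceil\tau/\alpha\rceil$.

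\begin{lemma}\label{ldesign}
There are finitely many configurations $\bb_k$ and, for large $\ell$, bounded coefficients $a_{k,\ell}$, all independent of $(G,\gamma)$, such that the weights $W$ defined by
\[
F_i=\ell^{\alpha r}\sum_ka_{k,\ell}\prod_{j=1}^p\big(\bar X_{i+b_{kj}\ell,\ell}-\bar X_{i+b'_{kj}\ell,\ell}\big)\equiv\sum_{\bx}W(\bx)\prod_{j=1}^pX_{i+x_j}
\]
satisfy $\sum_\bx W(\bx)f_\nu(\bx)=\chi_\nu$ for every multigraph with $|\nu|\le R$.
\end{lemma}

The coefficients solve a linear system of fixed size. Let $L$ be one more than the largest entry of the $\bb_k$, and let $N=n-L\ell+1$. Let $\omega_i$ be the mass that the Beta$(\frac{1+\alpha}2,\frac{1+\alpha}2)$ law gives to $[(i-1)/N,i/N]$. With $\ell=\lfloor n^{1/(2\tau+1)}\rfloor$, our estimator is
\[
\widehat Q=\sum_{i=1}^N\omega_iF_i,\qquad
\widetilde V_n=\begin{cases}c_\alpha\widehat Q,&m=1,\\ (c_D/m!)\max\{\widehat Q,0\}^{2/p},&m\ge2.\end{cases}
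\]

\begin{theorem}\label{tup}
Uniformly over $\mathcal P_M$,
\[
\widetilde V_n-v=\begin{cases}
2v(J_2/J_1)\sum_i\omega_i\bar Z_{i,\ell}+O_2(n^{-\tau/(2\tau+1)}+n^{-\alpha}),&m=1,\\[2pt]
O_2(n^{-\tau/(2\tau+1)}),&m\ge2 .
\end{cases}
\]
Moreover $n^\alpha\var(\sum_i\omega_i\bar Z_{i,\ell})\to\kappa_\alpha C_0$, where
$\kappa_\alpha=\pi/\{\cos(\pi\alpha/2)\,\mathrm B(\frac{1+\alpha}2,\frac{1+\alpha}2)\}$ and $\mathrm B$ is the beta function.
\end{theorem}

\noindent{\sc Remark 3:} A model satisfying the assumptions of Corollary~\ref{copt} lies in some $\mathcal P_M$ with $\tau>1-D\ge\beta$, after decreasing $\tau$ slightly. The exponent (\ref{rho}) satisfies
\[
\rho\le\frac{2\beta}{2\beta+1}<\frac{2\tau}{2\tau+1},\qquad\rho<2\alpha,\qquad\text{and }\ \rho<\alpha\ \text{ if }\alpha>1/2 .
\]
So $\widetilde V_n$ beats optimally tuned block resampling by a power of $n$, model by model, unless $m=1$, $J_2\ne0$ and $\alpha\le1/2$. In that regime it gains a factor $(\log n)^{3/2}$ at $\alpha=1/2$, while for $\alpha<1/2$ both estimators have the optimal order $n^{-\alpha}$. The comparison is the same for the target $v_n$, because $v_n-v=O(n^{-\beta}(\log n)^\iota)$ and $2\beta>\rho$.

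\subsection{Efficiency for rank one}
The Beta weights, which are those of the best linear estimator of a long-memory mean \cite{Ad}, make the leading constant optimal.

\begin{theorem}\label{teff}
Let $m=1$, $\alpha<2\tau/(2\tau+1)$ and $(G,\gamma)\in\mathcal P_M$, with $\|G\|_{4+\epsilon}<\infty$ for some $\epsilon>0$. Suppose that $Z_t$ has spectral density $|1-e^{\mathrm ix}|^{\alpha-1}$ times a positive continuous function. Let $\E_h$ and $v(h)$ refer to the model $(G(\cdot+h),\gamma)$. Then
\[
\lim_{c\to\infty}\liminf_{n\to\infty}\ \inf_T\sup_{|h|\le cn^{-\alpha/2}}n^\alpha\,\E_h\{T-v(h)\}^2=4\kappa_\alpha C_0v^2J_2^2/J_1^2 ,
\]
and the maximal risk of $\widetilde V_n$ converges to this value for every $c$.
\end{theorem}

\subsection{Estimating the Hermite rank}
The estimator $\widetilde V_n$ uses $m$ as well as $D$. Estimation of $m$ is raised as an open problem in \cite{ZLN}, and separated blocks solve it. Let $\widehat\sigma_\ell^2=\Av(\bar X_{i,\ell}-\widehat\mu)^2$ with OL blocks, and put
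\[
\widehat D=\log_2\frac{\widehat\sigma^2_\ell}{\widehat\sigma^2_{2\ell}},\qquad
\widehat\Psi=\frac{1}{(n-7\ell+1)\widehat\sigma_\ell^4}\sum_{i=1}^{n-7\ell+1}\prod_{j=0}^3(\bar X_{i+2j\ell,\ell}-\bar X_n).
\]
For $\bx\in\mathcal B=[0,1]\times[2,3]\times[4,5]\times[6,7]$ let $x_{ij}=|x_i-x_j|$ and $(w_1,w_2,w_3)=(x_{12}x_{34},\,x_{13}x_{24},\,x_{14}x_{23})$. Define
\[
\Psi_k(D)=c_D^{-2}\int_{\mathcal B}\ \sum_{a_1+a_2+a_3=k}\binom{k}{a_1,a_2,a_3}^2\prod_{j=1}^3w_j^{-Da_j/k}\,d\bx .
\]
Let $\widehat m$ be the least $k\ge1$ with $2\widehat\Psi<\Psi_k(\widehat D)+\Psi_{k+1}(\widehat D)$. If $\widehat D\notin(0,1)$ or there is no such $k$, put $\widehat m=1$.

\begin{theorem}\label{trank}
If (\ref{cov}) holds, $\E X_0^4<\infty$ and $\ell^{-1}+\ell/n\to0$, then $P(\widehat m=m)\to1$.
\end{theorem}

Computing $\widetilde V_n$ with $(\widehat m,D/\widehat m)$ in place of $(m,\alpha)$ thus leaves it unchanged with probability tending to one. So its rates hold in probability when only $D$ and $\tau$ are given.

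\section{Concluding remarks}\label{s5}
The slow rates of block resampling under LRD are mostly due to the estimator. Apart from the usual semiparametric rate, the only real obstruction is the term $n^{-\alpha}$ at rank one, where a small shift of $Z_t$ cannot be told apart from a change in $G$.

Several matters are left open. We do not treat adaptation of $\widetilde V_n$ to unknown $D$ or $\tau$, although $\tau=1-D$ is always admissible under (\ref{cov2}). The minimax theorem concerns $v$. For the target $v_n$ we obtain only the improvement in Remark~3. For $m\ge2$ the degree $p$ is large, so our estimator shows what is attainable and is not proposed for moderate samples.

\appendix
\section{Gaussian moment bounds}\label{agauss}

All our statistics are location invariant, so in Appendices \ref{agauss}--\ref{aup} and \ref{arank} we centre $G$ and take $\mu=J_0=0$. We write $[Y]_q$ for the projection of $Y$ on the $q$th Wiener chaos, $[Y]_{\ge q}$ for the sum of the projections of order at least $q$, and $\wick{\cdot}$ for Wick products. The Mehler operator $T_\varrho$ multiplies $H_k$ by $\varrho^k$ and is a contraction on every $L^p$. We use the following standard facts \cite{Ja}.
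\begin{itemize}
\item (Wick) $\E[\wick{\xi_1\cdots\xi_q}\ \wick{\xi_1'\cdots\xi'_q}]=\sum_\pi\prod_j\E\xi_j\xi'_{\pi(j)}$, summed over permutations $\pi$.
\item (Nelson) $\|T_\varrho g\|_k\le\|g\|_2$ if $k\ge2$ and $\varrho^2(k-1)\le1$.
\item (Gebelein; see also \cite{NPY}) If $U$ and $V$ are measurable with respect to Gaussian subspaces with maximal correlation $\varrho$, and $U=[U]_{\ge q}$, then $|\E UV|\le\varrho^q\|U\|_2\|V\|_2$.
\end{itemize}
Note that $\sup_{k\ne0}|\gamma(k)|<1$, since $|\gamma(k)|=1$ would force $|\gamma(jk)|=1$ for all $j$.

Bounds like the next two lemmas go back to \cite{T77}; see also \cite{BS,NN}. We include short proofs.

\begin{lemma}\label{lprod}
Let $\xi_1,\dots,\xi_k$ be jointly normal, each standard, and let $\epsilon_j\in(0,k^{-2}]$ satisfy $\epsilon_j\ge\max_{i\ne j}|\E\xi_i\xi_j|$. If $g_j\in L^2$ has no Hermite terms of order below $q_j\ge0$, then
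\[
\Big|\E\prod_jg_j(\xi_j)\Big|\le\prod_j(k^2\epsilon_j)^{q_j/2}\|g_j\|_2 .
\]
\end{lemma}
\begin{proof}
Let $k\ge2$ and $\varrho_j^2=k\epsilon_j$. The matrix with unit diagonal and off-diagonal entries $\E\xi_i\xi_j/(\varrho_i\varrho_j)$ is diagonally dominant, so it is the covariance of a normal vector $\xi'$. Then $\xi$ has the law of $(\varrho_j\xi_j'+(1-\varrho_j^2)^{1/2}\xi_j'')_j$, with the $\xi''_j$ i.i.d.\ standard normal and independent of $\xi'$. Hence $\E\prod g_j(\xi_j)=\E\prod(T_{\varrho_j}g_j)(\xi_j')$. Apply H\"older's inequality and $\|T_{\varrho_j}g_j\|_k\le\|T_{\varrho_j\sqrt k}\,g_j\|_2$.
\end{proof}

\begin{lemma}\label{lmom}
Suppose $|\gamma(k)|\le C_1k^{-\alpha}$ for $k\ge1$, and $G\in L^4$ has rank at least $m$, where $D=\alpha m<1$. Then $\|\bar X_{1,\ell}\|_4\le C\ell^{-D/2}$. If the integers $b_1,\dots,b_p$ are at pairwise distance at least $2$, then $\|\prod_j\bar X_{b_j\ell,\ell}\|_2\le C\ell^{-pD/2}$ for large $\ell$.
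\end{lemma}
\begin{proof}
Split each block into residue classes modulo a large fixed integer. By Minkowski's inequality we may keep one class in each block. Distinct times are then so weakly correlated that Lemma~\ref{lprod} applies. Consider a term $\E\prod_jX_{t_j}$ of the fourth power, or of the squared product, in which no time occurs three or more times. Let $\Delta_j=\min_{i\ne j}|t_i-t_j|$. Lemma~\ref{lprod}, with $g=G^2$ and order $0$ at repeated times, bounds the term by $C\prod_j(1+\Delta_j)^{-D/2}$.

In the squared product, two times $s,s'$ from one block contribute $(1+|s-s'|)^{-D}$. Summing gives $C\ell^{p(2-D)}$.

In the fourth power, the terms with a triple time total $O(\ell^2)$. For the others, order the times and let $u_i=(1+t_{i+1}-t_i)^{-D/2}$. The bound is at most $Cu_1(u_1+u_2)(u_2+u_3)u_3$. Each monomial here has degree $4$, and degree at most $2$ in each $u_i$. Since $D<1$, the sum is at most $C\ell^{4-2D}$.
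\end{proof}

If $m=1$, apply the lemma to $G-J_1H_1$, with rank $2$ and an exponent in $(\alpha/2,\min\{\alpha,1/2\})$. This gives
\begin{equation}\label{red}
\|\bar X_{1,\ell}-J_1\bar Z_{1,\ell}\|_4=o(\ell^{-\alpha/2}).
\end{equation}

\begin{lemma}\label{ldiag}
Let $G\in L^4$, let $x_1,\dots,x_p$ be distinct times, and put $\epsilon=\max_{i<j}|\gamma(x_i-x_j)|$. Suppose that $p=2$, or that $\epsilon$ is below a constant depending on $p$. With $\gamma^\nu(\bx)=\prod_{i<j}\gamma(x_i-x_j)^{\nu_{ij}}$,
\begin{equation}\label{diag}
\Big[\prod_jX_{x_j}\Big]_q=\sum_{a_1+\dots+a_p=q}\ \sum_\nu\frac{\gamma^\nu(\bx)}{\nu!}\prod_j\frac{J_{a_j+d_j(\nu)}}{a_j!}\ \wick{\prod_jZ_{x_j}^{a_j}} .
\end{equation}
Only terms with $2|\nu|+q\ge mp$ are non-zero. For each $k$, the coefficients with $|\nu|\ge k$ have total absolute value at most $C_{q,k}\epsilon^k$. In particular the left side has norm at most $C_q\epsilon^{(mp-q)_+/2}$. Also $\|\prod_jX_{x_j}\|_2\le\|G\|_4^p$.
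\end{lemma}
\begin{proof}
The last bound is H\"older's inequality if $p=2$, and Lemma~\ref{lprod} with $g_j=G^2$ otherwise. It holds equally with a different function in each factor. For polynomial $G$, (\ref{diag}) is the product formula for Hermite polynomials.

We have $|J_k|\le\|G\|_2\sqrt{k!}$, $(a+d)!\le2^{a+d}a!d!$ and $\prod_j\sqrt{d_j(\nu)!}\le p^{|\nu|}\nu!$. So the coefficients with $|\nu|=k$ total at most $C_q\|G\|_2^p(C_p\epsilon)^k$. For $p=2$ the first inequality alone gives $C_q\|G\|_2^2(k+q)^{q/2}\epsilon^k$, which suffices because $\sup_{k\neq0}|\gamma(k)|<1$. Hence both sides of (\ref{diag}) are continuous in $G\in L^4$, where polynomials are dense. Finally, a non-zero term needs $a_j+d_j(\nu)\ge m$ for every $j$.
\end{proof}

\begin{lemma}\label{lhigh}
Let $G\in L^4$. Let $F_i$ be either $\ell^D\bar X_{i,\ell}^2$ (with $p=2$, $L=1$), or a bounded linear combination of products $\ell^{pD/2}\prod_{j=1}^p\bar X_{i+b_j\ell,\ell}$ with $0\le b_j<L$ at pairwise distance at least $2$. Then, for large $\ell$ and fixed $q\ge1$, $\|F_0\|_2\le C$ and
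\[
\big|\E[F_0]_{\ge q}[F_h]_{\ge q}\big|\le C(1+|h|/\ell)^{-\alpha q}.
\]
If $q>mp$ and $|h|>2L\ell$, the bound holds with an extra factor $\ell^{-\alpha}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lmom} gives $\|F_0\|_2\le C$, which covers $|h|\le2L\ell$. Let $|h|>2L\ell$ and write $F_0=\sum W(\bx)\prod X_{x_j}$. Lemma~\ref{ldiag} gives
\[
\sum_\bx|W(\bx)|\Big\|\prod X_{x_j}\Big\|_2\le C\ell^{\alpha mp/2},\qquad
\sum_\bx|W(\bx)|\Big\|\Big[\prod X_{x_j}\Big]_k\Big\|_2\le C\ell^{\alpha k/2}\quad(k\le mp).
\]
In the first case this uses $\sum_{s,t}|\gamma(s-t)|^{m-k/2}\le C\ell^{2-\alpha(m-k/2)}$, with the bound $\|G\|_4^2$ for the terms $s=t$.

The distinct variables among $Z_{x_1},\dots,Z_{x_p}$ have a covariance matrix with eigenvalues bounded away from zero. So their span has maximal correlation at most $C|h|^{-\alpha}$ with the span belonging to any term of $F_h$. Apply Gebelein's inequality term by term, to each chaos $k\in[q,mp]$ and then to all the remaining ones together. With $q_1=\max\{q,mp+1\}$, the result is
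\[
C\sum_{k=q}^{mp}(\ell/|h|)^{\alpha k}+C|h|^{-\alpha q_1}\ell^{\alpha mp}.\qedhere
\]
\end{proof}

For products of separated blocks, all constants above depend on $(G,\gamma)$ only through bounds on $\|G\|_4$ and $\sup_k k^\alpha|\gamma(k)|$. They are therefore uniform over $\mathcal P_M$.

\section{Proofs of Theorem~\ref{tvar} and Corollary~\ref{copt}}

\noindent\textbf{Proof of Theorem~\ref{tvar}(i).} We have $\widehat V_\ell\ge c(\bar X_{1,\ell}-\bar X_{1+\ell,\ell})^2$ for some $c>0$. So a finite variance puts this difference in $L^4$. Conditioning on $Z_1$ gives $G+\mathcal AG\in L^4$, where $\mathcal A=\sum_{t=2}^{2\ell}\pm T_{\gamma(t-1)}$. The operator $\mathcal A$ is bounded on $L^4$. By Nelson's inequality, $\mathcal A^k$ maps $L^2$ into $L^4$ for large $k$. Hence
\[
G=\sum_{j<k}(-\mathcal A)^j(G+\mathcal AG)+(-\mathcal A)^kG\in L^4 .
\]

\noindent\textbf{Proof of Theorem~\ref{tvar}(ii) and (iii).} Put $U_i=\ell^D\bar X_{i,\ell}^2$, so that $\widehat V_\ell=\Av\,U_i-\ell^D\widehat\mu^2$. We use two elementary facts, valid for both types of block.
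\begin{itemize}
\item[(a)] If $Y_i$ is centred and stationary with $|\E Y_0Y_h|\le C(1+|h|/\ell)^{-\kappa}$, then $\var(\Av\,Y_i)=O(\psi_\kappa(\ell/n))$. This improves to $o((\ell/n)^\kappa)$ if $\kappa<1$ and, for each $\epsilon>0$, $\E Y_0Y_h=o((\ell/n)^\kappa)$ uniformly in $\epsilon n\le|h|\le n$.
\item[(b)] An average of block means is an average of sample means over intervals of length $n-O(\ell)$. So for $\alpha q<1$, the average of the block means of $H_q(Z_t)$ equals $n^{-1}\sum_{t\le n}H_q(Z_t)+o_2(n^{-\alpha q/2})$.
\end{itemize}

\emph{Centring term.} By (b) and Lemma~\ref{lmom}, $\ell^D\widehat\mu^2=O_2((\ell/n)^D)$. This is $o_2(s_n)$ unless $m=1$ and $\alpha<1/2$. In that case (\ref{red}) and (b) give $\ell^\alpha\widehat\mu^2=J_1^2\ell^\alpha\bar Z_n^2+o_2(s_n)$.

\emph{First chaos.} By symmetry $[X_sX_t]_1=\eta(s-t)(Z_s+Z_t)$. By (\ref{diag}), $\eta(k)=\sum_jJ_jJ_{j+1}\gamma(k)^j/j!$ for $k\neq0$. If $m_*=\infty$ this vanishes. So does $\eta(0)$, because
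\[
\E[(T_\varrho G)(Z_0)^2Z_0]=2\sum_j\varrho^{2j+1}J_jJ_{j+1}/j!=0
\]
and $T_\varrho G\to G$ in $L^4$ as $\varrho\uparrow1$.

If $m_*<\infty$, then $\eta(k)\sim j_*|k|^{-\alpha m_*}$. Hence $[U_i]_1=\sum_{s=0}^{\ell-1}u_sZ_{i+s}$, with $|u_s|\le C\delta_\ell/\ell$ and $\sum u_s=\{\lambda+o(1)\}\delta_\ell$. At lags $h$ of order $n$, all cross covariances between two blocks equal $C_0|h|^{-\alpha}\{1+o(1)\}$. So the second part of (a) applies, with $\kappa=\alpha$, to $\ell^{\alpha/2}([U_i]_1/\delta_\ell-\lambda\bar Z_{i,\ell})$. With (b), this yields
\[
\Av[U_i]_1=\lambda\delta_\ell\bar Z_n+o_2(\delta_\ell n^{-\alpha/2}).
\]

\emph{Negligible terms.} By (\ref{diag}), $[U_i]_2=S_i+\Delta_i$, where
\[
S_i=\frac{J_m^2}{(m-1)!}\,\ell^{D-2}\sum_{s,t=0}^{\ell-1}\gamma(s-t)^{m-1}\wick{Z_{i+s}Z_{i+t}} .
\]
The remainder $\Delta_i$ is a combination of the same Wick products, with total absolute weight at most $C\ell^{D-2}\sum_{s,t}|\gamma(s-t)|^m\le C$. Thus $\|\Delta_i\|_2\le C$, and $|\E\Delta_0\Delta_h|\le C|h|^{-2\alpha}$ for $|h|>2\ell$.

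If $\alpha\le1/2$, it follows that $\var(\Av\,\Delta_i)=O(\ell/n+\ell^{-2\alpha}s_n^2)=o(s_n^2)$. Lemma~\ref{lhigh} and (a) give $\var(\Av[U_i]_{\ge3})=O(\psi_{3\alpha}(\ell/n))=o(s_n^2)$.

If $\alpha>1/2$, then $m=1$. Now $\Delta_i$ and $[U_i]_{\ge3}$ are projections of $U_i-J_1^2\ell^\alpha\bar Z_{i,\ell}^2$, which is $o_2(1)$ by (\ref{red}). Lags $|h|\le2\ell$ therefore contribute $o(\ell/n)$ to both variances. The other lags contribute $O(\ell^{-\alpha}\ell/n)$, by the bound above and the last statement of Lemma~\ref{lhigh}. So both averages are again $o_2(s_n)$.

\emph{Main term, $\alpha<1/2$.} Let $Y_i=S_i-\zeta\ell^{\alpha-1}\sum_{s=0}^{\ell-1}H_2(Z_{i+s})$. Then $\|Y_i\|_2\le C$. The weights of the Wick products in $Y_i$ have absolute sum $O(\ell^\alpha)$ and, by the definition of $\zeta$, signed sum $o(\ell^\alpha)$. So the second part of (a) applies with $\kappa=2\alpha$. With (b) we get
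\[
\Av\,S_i=\zeta\ell^\alpha n^{-1}\sum_{t\le n}H_2(Z_t)+o_2(s_n).
\]
This proves (iii). The two leading terms in (iii) are orthogonal. Their variances follow from Wick's formula and Riemann sums, which gives (ii).

\emph{Main term, $\alpha\ge1/2$.} Here $S_i=J_1^2\ell^\alpha\wick{\bar Z_{i,\ell}^2}$, and $\E S_0S_h=2v^2g_\alpha(h/\ell)^2\{1+o(1)\}$ uniformly in $h$. Since $c_\alpha g_\alpha(x)\sim|x|^{-\alpha}$, summing over lags gives $\var(\Av\,S_i)\sim As_n^2$. Orthogonality to the first chaos completes (ii). \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{copt}.} Let $x=\ell^{-\beta}(\log\ell)^\iota$. If $m_*>m$, then $m_*\ge m_2$ and $\delta_\ell=O(x)$. If $m_*=m$, then $\delta_\ell=1$. By (\ref{bias}) and Theorem~\ref{tvar}, the MSE is asymptotic to
\[
(Bx-\tilde vs_n)^2+As_n^2+I(m_*=m)\,c_\alpha C_0\lambda^2n^{-\alpha}.
\]
The last term is free of $\ell$. When it is present, $\beta\le\alpha$, so it does not exceed the order of the minimum of the other two. Those two form a positive definite quadratic form in $(x,s_n)$, so the minimum has $x\asymp s_n$. In that range $\log\ell$ and $\log(n/\ell)$ are asymptotic to fixed multiples of $\log n$. Treating them as constants and differentiating in $\log\ell$ gives the formulas, with $z=s_n/x$ when $\alpha<1/2$. \qed

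\section{Proofs of Lemma~\ref{ldesign} and Theorem~\ref{tup}}\label{aup}

\noindent\textbf{The graph representation of $Q$.} For $m=1$ take a single edge. Let $m\ge2$. By induction, each monomial of $P_k$ is a product of $k$ factors from $y',\dots,y^{(k+1)}$ whose orders sum to $2k$. So each monomial of $Q$ is a product of $p$ derivatives of $\Lambda$, with orders $d_j\in[1,m+K]$ summing to $2r$.

By the Erd\H os--Gallai theorem \cite{EG}, a sequence $d_1\ge\dots\ge d_p$ with even sum is the degree sequence of a simple graph if $\sum_{j\le k}d_j\le k(k-1)+\sum_{j>k}\min\{d_j,k\}$ for all $k$. For $k>m+K$ the left side is at most $k(k-1)$. For $k\le m+K$ it is at most $(m+K)^2\le p-k$. So every monomial equals $\Lambda_\nu$ for some simple $\nu$, as claimed in Step~2.

\medskip\noindent\textbf{Proof of Lemma~\ref{ldesign}.} Let $\mathcal F$ be the span of the functions $f_\nu$ with $|\nu|\le R$ and no isolated vertex, on the set where the $x_j$ are distinct. These functions may be linearly dependent when $\alpha$ is rational. We first show that in any relation $\sum t_\nu f_\nu=0$, the coefficient of a simple graph $\nu^0$ is zero.

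By scaling, we may assume that all terms have $|\nu|=|\nu^0|$. Continue the relation analytically from $\{x_1<\dots<x_p\}$ into the complement of the hyperplanes $x_i=x_j$ in $\mathbb C^p$. A loop that winds once around $x_i=x_j$, and around no other hyperplane, multiplies $f_\nu$ by $\exp(-2\pi\mathrm i\,\alpha\nu_{ij})$. Iterating such loops and using Vandermonde determinants, we see that the relation holds separately for the terms with $\alpha(\nu_{ij}-\nu^0_{ij})\in\mathbb Z$ for all $i<j$. These integers are at least $-\alpha>-1$, and they sum to zero. So they all vanish, the only such term is $\nu^0$, and $t_{\nu^0}=0$.

Consequently there is a linear functional $\mathcal L^*$ on $\mathcal F$ with $\mathcal L^*f_\nu=\chi_\nu$. For a configuration $\bb$, put
\[
\mathcal L_\bb f=\int f(\bx)\prod_{j=1}^p\big\{I(b_j\le x_j<b_j+1)-I(b_j'\le x_j<b_j'+1)\big\}\,d\bx .
\]
We claim that these functionals span the dual of $\mathcal F$. Suppose that they all vanish at $f\in\mathcal F$. Take $b_j'=jT$ and let $T\to\infty$. As no vertex is isolated, every term with a primed interval tends to zero. So $f$ integrates to zero over each box $\prod_j[b_j,b_j+1)$. Now replace $b_j$ by $Tb_j$ and let $T\to\infty$. If $f\neq0$, its most slowly decaying homogeneous component must vanish at every $(b_1,\dots,b_p)$. By homogeneity, translation invariance and continuity, that component vanishes identically, a contradiction.

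Choose a basis $\{\mathcal L_{\bb_k}\}$ of the dual. The Riemann sums $\mathcal L_{\bb_k,\ell}$ on the grid $\ell^{-1}\mathbb Z^p$ converge to it. So for large $\ell$ we can write $\mathcal L^*=\sum_ka_{k,\ell}\mathcal L_{\bb_k,\ell}$ with bounded coefficients. If $\nu$ has no isolated vertex and $|\nu|\le R$, then
\[
\sum_\bx W(\bx)f_\nu(\bx)=\ell^{\alpha(r-|\nu|)}\chi_\nu=\chi_\nu .
\]
If $\nu$ has an isolated vertex, the differencing makes the left side zero, and $\chi_\nu=0$. \qed

\medskip
The Beta density $w$ is square integrable and satisfies $\int_{\mathbb R}|w(x+t)-w(x)|dx\le C|t|^{(1+\alpha)/2}$. Extend $\omega$ by zero and put $\Omega(h)=\sum_i\omega_i\omega_{i+h}$. Then
\begin{equation}\label{Om}
\sum_h\Omega(h)=1,\qquad0\le\Omega(h)\le\sum_i\omega_i^2\le\frac Cn,\qquad\sum_h|\Omega(h-z)-\Omega(h)|\le C\Big(\frac{|z|}n\Big)^{1/2}.
\end{equation}
The next lemma shows that a low-order chaos loses its long memory once its total weight is small.

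\begin{lemma}\label{lcancel}
Fix $q\ge1$ and let $Y_i=\sum_\by u(\by)\wick{Z_{i+y_1}\cdots Z_{i+y_q}}$, summed over $\by\in[0,L\ell)^q$. Suppose that
\[
\|Y_0\|_2\le C,\qquad\sum|u(\by)|\le C\ell^{\alpha q/2},\qquad\Big|\sum u(\by)\Big|\le C\ell^{\alpha q/2-\tau}.
\]
Then $\var(\sum_i\omega_iY_i)\le C'(\ell/n+\ell^{-2\tau})$, uniformly over $\mathcal P_M$.
\end{lemma}
\begin{proof}
We may take $u$ symmetric. The variance is $\sum_h\Omega(h)\E Y_hY_0$, and lags $|h|\le2L\ell$ contribute $O(\ell/n)$. For the other lags,
\[
\E Y_hY_0=q!\sum_{\by,\by'}u(\by)u(\by')\prod_{j=1}^q\gamma(h+z_j),\qquad z_j=y_j-y_j' .
\]
Write $\gamma=P+\varepsilon$ with $P(h)=C_0|h|^{-\alpha}$. Then $|\varepsilon(h+z_j)|\le C|h|^{-\alpha}\ell^{-\tau}$ and $|P(h+z_j)-P(h)|\le C\ell|h|^{-1-\alpha}$. Hence
\[
\prod_j\gamma(h+z_j)=P(h)^q+P(h)^{q-1}\sum_j\varepsilon(h+z_j)+O\big(|h|^{-\alpha q}\{\ell/|h|+\ell^{-2\tau}\}\big).
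\]
By (\ref{Om}), the remainder contributes $O(\ell/n+\ell^{-2\tau})$ to the variance. The first term contributes at most $C(\sum u)^2\ell^{-\alpha q}=O(\ell^{-2\tau})$.

For the middle term, let $\varphi(h)=P(h)^{q-1}I(|h|>2L\ell)$. Its supremum and its total variation are $O(\ell^{-\alpha(q-1)})$. Put
\[
\Phi(z)=\sum_h(\Omega\varphi)(h)\,\varepsilon(h+z)=\sum_h(\Omega\varphi)(h-z)\,\varepsilon(h).
\]
Then $|\Phi(0)|\le C\ell^{-\alpha q-\tau}$. For $|z|<L\ell$, (\ref{Om}) gives
\[
|\Phi(z)-\Phi(0)|\le C\ell^{-\alpha-\tau}\sum_h|(\Omega\varphi)(h-z)-(\Omega\varphi)(h)|\le C\ell^{-\alpha q-\tau}(\ell/n)^{1/2}.
\]
So the middle term contributes at most
\[
C\Big(\sum u\Big)^2|\Phi(0)|+C\Big(\sum|u|\Big)^2\max_{|z|<L\ell}|\Phi(z)-\Phi(0)|\le C\{\ell^{-3\tau}+\ell^{-\tau}(\ell/n)^{1/2}\},
\]
which is $O(\ell/n+\ell^{-2\tau})$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tup}.} Since $\alpha(K+1)>1$, Lemma~\ref{lhigh} and (\ref{Om}) give
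\[
\var\Big(\sum_i\omega_i[F_i]_{\ge K+1}\Big)=O(\ell/n).
\]
Now fix $0\le q\le K$. We have $\sum|W|\le C\ell^{\alpha r}$, and the times in the support of $W$ are more than $\ell$ apart. So Lemma~\ref{ldiag} applies with $\epsilon\le C\ell^{-\alpha}$, and only graphs with $|\nu|\ge r-q/2$ contribute. It represents $[F_i]_q$ in the form used in Lemma~\ref{lcancel}, with weights $u_q$ satisfying $\sum|u_q|\le C\ell^{\alpha q/2}$. By Leibniz's rule,
\[
\sum_\by u_q(\by)=\sum_{|\nu|\ge r-q/2}\frac{\Lambda_\nu^{(q)}(0)}{q!}\sum_\bx W(\bx)\gamma^\nu(\bx).
\]
The terms with $|\nu|>R$ total $O(\ell^{\alpha(r-R)})=O(\ell^{-\tau})$. For each of the others, $\gamma^\nu=C_0^{|\nu|}f_\nu+O(\ell^{-\alpha|\nu|-\tau})$ on the support of $W$. So by Lemma~\ref{ldesign} the inner sum is $C_0^r\chi_\nu+O(\ell^{\alpha q/2-\tau})$. Therefore
\begin{equation}\label{mass}
\sum_\by u_q(\by)=C_0^r\,Q^{(q)}(0)/q!+O(\ell^{\alpha q/2-\tau}).
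\end{equation}
For $q=0$ this says $\E\widehat Q=\theta^{p/2}+O(\ell^{-\tau})$.

If $m\ge2$, then (\ref{flat}) and (\ref{mass}) allow us to apply Lemma~\ref{lcancel} to $[F_i]_q$ for each $1\le q\le K$. Hence
\[
\E(\widehat Q-\theta^{p/2})^2\le C(\ell/n+\ell^{-2\tau})\le Cn^{-2\tau/(2\tau+1)}.
\]
The claim follows, because $|t^{2/p}-\theta|\le\theta^{1-p/2}|t-\theta^{p/2}|$ for $t\ge0$, and $\theta\ge1/M$.

If $m=1$, apply Lemma~\ref{lcancel} instead to $[F_i]_q-\{C_0Q^{(q)}(0)/q!\}\,\ell^{-1}\sum_{s=0}^{\ell-1}H_q(Z_{i+s})$. With $\omega_t'=\ell^{-1}\sum_{s=0}^{\ell-1}\omega_{t-s}$, we obtain
\[
\widehat Q-\theta=\sum_{q=1}^K\frac{C_0Q^{(q)}(0)}{q!}\sum_{t=1}^n\omega'_tH_q(Z_t)+O_2(n^{-\tau/(2\tau+1)}).
\]
Since $\sum\omega_t'^2\le C/n$, each term with $q\ge2$ has variance at most $Cn^{-1}\sum_{|h|<n}\gamma(h)^2\le C(n^{-2\alpha}+n^{-1}\log n)$. Also $Q'(0)=2J_1J_2$. This gives the stated expansion.

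Finally, consider $n^\alpha\sum_{s,t}\omega_s'\omega_t'\gamma(s-t)$. Pairs with $|s-t|\le\epsilon n$ contribute $O(\epsilon^{1-\alpha})$. The measure with mass $\omega'_t$ at $t/n$ converges weakly to the Beta law. So the limit is $C_0\iint w(x)w(y)|x-y|^{-\alpha}dx\,dy$. This equals $\kappa_\alpha C_0$, by the classical identity
\[
\int_0^1\{y(1-y)\}^{(\alpha-1)/2}|x-y|^{-\alpha}dy=\frac{\pi}{\cos(\pi\alpha/2)},\qquad0<x<1 .\qquad\qed
\]

\section{Proofs of Theorems~\ref{tmm} and \ref{teff}}

The upper bound in Theorem~\ref{tmm} follows from Theorem~\ref{tup}. We prove the two lower bounds.

\medskip\noindent\textbf{A family of covariances.} For $0<b\le1$ let
\[
\gamma_b(k)=\alpha\int_0^be^{-u|k|}u^{\alpha-1}du .
\]
This is positive definite, and $\gamma_b(0)=b^\alpha$. For $k\ge1$,
\begin{equation}\label{gb}
|\gamma_b(k)-\Gamma(1+\alpha)k^{-\alpha}|=\alpha k^{-\alpha}\int_{bk}^\infty e^{-u}u^{\alpha-1}du\le Cb^{-\tau}k^{-\alpha-\tau}.
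\end{equation}
Write $\gamma_b(k)=(2\pi)^{-1}\int_{-\pi}^\pi e^{\mathrm ikx}\phi_b(x)dx$. Since $\phi_b(x)\asymp\int_0^bu^\alpha(u^2+x^2)^{-1}du$, we have
\[
\phi_1(x)\asymp|x|^{\alpha-1},\qquad\phi_b(x)\le C\min\{|x|^{\alpha-1},\,b^{1+\alpha}x^{-2}\}.
\]
Let $\Sigma_b$ be the $n\times n$ Toeplitz matrix of $\gamma_b$, and let $e_x=(e^{\mathrm itx})_{t\le n}$. For any vector $a$ with Fourier transform $\hat a$, the Cauchy--Schwarz inequality gives $|a^*e_x|^2\le a^*\Sigma_1a\cdot(2\pi)^{-1}\int|\hat e_x|^2/\phi_1$. Maximizing over $a$, we get
\begin{equation}\label{inv}
e_x^*\Sigma_1^{-1}e_x\le C\int_{-\pi}^\pi\min\{n^2,s^{-2}\}(|x|^{1-\alpha}+|s|^{1-\alpha})\,ds\le C(n|x|^{1-\alpha}+n^\alpha).
\end{equation}
Integrating against $\phi_b/(2\pi)$ yields
\begin{equation}\label{trace}
\tr(\Sigma_1^{-1}\Sigma_b)\le C\{nb+(nb)^\alpha\}.
\end{equation}

\noindent\textbf{The bound $n^{-2\tau/(2\tau+1)}$.} Take $G=H_m$, $b=n^{-1/(2\tau+1)}$ and $\epsilon=\epsilon_0b^\tau$, with $\epsilon_0\le1/4$. Compare the covariances
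\[
\gamma_1\qquad\text{and}\qquad\gamma_1+\epsilon(2^\alpha\gamma_{b/2}-\gamma_b).
\]
The second is positive definite because $\gamma_1-\gamma_b$ is, and both have unit variance. By (\ref{gb}), both models lie in $\mathcal P_M$ for a large fixed $M$. Their constants $C_0$ have ratio $1+\epsilon(2^\alpha-1)$, so their values of $v$ differ by at least $c\epsilon$.

Put $S_b=\Sigma_1^{-1/2}\Sigma_b\Sigma_1^{-1/2}$, so that $0\le S_{b/2}\le S_b\le\mathrm{Id}$. The matrix $\Delta=\epsilon(2^\alpha S_{b/2}-S_b)$ has operator norm at most $1/2$. By (\ref{trace}), the Kullback--Leibler divergence between the two laws of $(Z_1,\dots,Z_n)$ is
\[
\tfrac12\{\tr\Delta-\log\det(\mathrm{Id}+\Delta)\}\le\tfrac12\tr\Delta^2\le\tfrac92\epsilon^2\,\tr S_b\le C\epsilon_0^2 .
\]
For small $\epsilon_0$, Pinsker's inequality bounds the total variation distance by $1/2$, and the same bound holds for the data. Le Cam's two-point inequality \cite{Ts} then gives a maximal risk of at least $c\epsilon^2\asymp n^{-2\tau/(2\tau+1)}$.

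\medskip\noindent\textbf{The bound $n^{-\alpha}$ for $m=1$.} In the model $(G(\cdot+h),\gamma)$, the data are a fixed function of $(Z_1+h,\dots,Z_n+h)$. This is a Gaussian shift family with Fisher information $I_n=\mathbf1'\Sigma^{-1}\mathbf1$, where $\Sigma$ is the covariance matrix of $(Z_1,\dots,Z_n)$. The target $v(h)=c_\alpha C_0\Lambda'(h)^2$ is smooth, with $v'(0)=2vJ_2/J_1$.

Take $a=cn^{-\alpha/2}$ and the prior density $a^{-1}\cos^2\{\pi h/(2a)\}$ on $[-a,a]$, whose information is $\pi^2/a^2$. The van Trees inequality \cite{GL} bounds the Bayes risk below by the squared prior mean of $v'(h)$, divided by the sum of the two informations. So for every $T$,
\begin{equation}\label{vt}
\sup_{|h|\le a}n^\alpha\,\E_h\{T-v(h)\}^2\ge\frac{v'(0)^2+o(1)}{n^{-\alpha}I_n+\pi^2/c^2}.
\end{equation}
Choose $G(z)=z+z^2/2$ and $\gamma=\gamma_1$. Then $v'(0)\ne0$, the shifted models lie in $\mathcal P_M$, and $I_n\le Cn^\alpha$ by (\ref{inv}) with $x=0$. This completes the proof of Theorem~\ref{tmm}. \qed

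\medskip\noindent\textbf{Proof of Theorem~\ref{teff}.} The quantity $1/I_n$ is the variance of the best linear unbiased estimator of the mean. Suppose the spectral density is $(2\pi)^{-1}|1-e^{\mathrm ix}|^{\alpha-1}g(x)$, with $g$ positive and continuous. Adenstedt's theorem \cite{Ad} (see also \cite{ST} and the survey \cite{Gi}) states that
\[
1/I_n\sim g(0)\,\Gamma(\alpha)\,n^{-\alpha}\big/\mathrm B\big(\tfrac{1+\alpha}2,\tfrac{1+\alpha}2\big).
\]
Computing $\var(\bar Z_n)$ from the spectrum and from the covariances gives $C_0=g(0)\Gamma(\alpha)\cos(\pi\alpha/2)/\pi$. Hence $n^\alpha/I_n\to\kappa_\alpha C_0$, and (\ref{vt}) gives the lower bound.

By H\"older's inequality, $\|G(\cdot+h)\|_4$ is bounded for $|h|\le1$. So for small $h$ the shifted models lie in a single class $\mathcal P_{M'}$. Their Hermite coefficients $\Lambda^{(k)}(h)$ are continuous in $h$. Theorem~\ref{tup} gives the matching upper bound, since its remainder is $o_2(n^{-\alpha/2})$. \qed

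\section{Proof of Theorem~\ref{trank}}\label{arank}

Theorem~\ref{tvar} and $\E\widehat V_\ell=v_\ell-O((\ell/n)^D)$ show that $\ell^D\widehat\sigma_\ell^2\to v$ in probability. Hence $\widehat D\to D$ in probability.

Let $F_i=\ell^{2D}\prod_{j=0}^3\bar X_{i+2j\ell,\ell}$. By Lemma~\ref{lhigh} with $q=1$, the average of the $F_i$ has variance tending to zero. By Lemma~\ref{ldiag} with $q=0$, only $m$-regular multigraphs contribute to the limit of $\E F_0$. On four vertices these have $\nu_{12}=\nu_{34}=a_1$, $\nu_{13}=\nu_{24}=a_2$ and $\nu_{14}=\nu_{23}=a_3$, with $a_1+a_2+a_3=m$. Thus $\E F_0\to v^2\Psi_m(D)$. Centring at $\bar X_n$ has a negligible effect, by Lemma~\ref{lmom} and $\ell^{D/2}\bar X_n=o_2(1)$. So $\widehat\Psi\to\Psi_m(D)$ in probability.

Each $\Psi_k$ is continuous in $D$, so it remains to show that $\Psi_k(D)<\Psi_{k+1}(D)$. Write $t_k(\ba)=\prod_jw_j^{-Da_j/k}$, and let $\mathbf e_j$ be the unit vectors. The weighted arithmetic--geometric mean inequality gives
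\[
t_k(\ba)\le\sum_j\frac{a_j}k\,t_{k+1}(\ba+\mathbf e_j).
\]
For $\ba'=\ba+\mathbf e_j$ we have $\binom k{\ba}=\binom{k+1}{\ba'}a_j'/(k+1)$. Therefore
\[
\sum_{|\ba|=k}\binom k\ba^2t_k(\ba)\le\sum_{|\ba'|=k+1}\binom{k+1}{\ba'}^2t_{k+1}(\ba')\sum_j\frac{(a_j'-1)\,a_j'^2}{k(k+1)^2}.
\]
The last sum is at most $\sum_ja_j'^2/(k+1)^2\le1$, and it is less than $1$ when two of the $a'_j$ are positive. Integrating over $\mathcal B$ finishes the proof. \qed

\end{document}
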